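\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{Graph distances, rotations and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\R^d$ be compact and let $G$ be a graph on $k+1$ vertices. Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan proved that if $\dim E>d-\frac1{k+1}$, then the edge-length vectors of copies of $G$ in $E$ form a set of positive measure, in the largest dimension that $G$ allows. We give a short proof, valid for $\dim E>d-\frac{d-1}{k+1}$. The Cauchy--Schwarz inequality and a classical elementary bound on spherical averages show that the tuples congruent to a tuple of points of $E$ have positive Lebesgue measure. The theorem then follows from the inverse function theorem.
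\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Falconer (\cite{Fal85}) proved that a compact set $E\subset\R^d$, $d\ge2$, of Hausdorff dimension greater than $\frac{d+1}2$ determines a set of distances of positive length. Mattila (\cite{Mat87}) related the problem to spherical averages of the Fourier transform. A proof of the conjectured threshold $\frac d2$ has recently been released by OpenAI (\cite{OAI}; see also \cite{ILLLR}).

One can ask the same question about $k+1$ points, recording the distances along the edges of a graph. For simplices, where $k\le d$, Greenleaf, Iosevich, Liu and Palsson (\cite{GILP}) obtained the threshold $d-\frac{d-1}{k+1}$. Their group action method compares pairs of tuples whose distances agree up to $\epsilon$, and leads to the integral
\begin{equation}\label{groupintegral}
\int_{O(d)}\int_{\R^d}\nu_g^{k+1}(z)\,dz\,dg ,
\end{equation}
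where $\mu$ is a measure on $E$ and $\nu_g$ is the image of $\mu\times\mu$ under $(u,v)\mapsto u-gv$. They estimate it by a Littlewood--Paley decomposition. Liu (\cite{Liu}) gave another derivation of such integrals, by integrating along orbits and using the coarea formula.

Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan (\cite{CIMP}) treated all graphs, with the threshold $d-\frac1{k+1}$. To arrive at \eqref{groupintegral} they complete an independent edge set to a rigid graph, remove a neighborhood of the critical tuples, and count realizations by the Oleinik--Petrovskii--Thom--Milnor bound. Chatzikonstantinou (\cite{C20}) later applied the group action method directly on the space of congruence classes and reached $d-\frac{d-1}{k+1}$ there. McDonald (\cite{McD}) had worked directly with congruence classes over finite fields. Recent results on graphs of degeneracy less than $d$ and on simplices can be found in \cite{BFOPR} and \cite{PSX}. They do not cover rigid graphs with more than $d$ vertices.

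In this paper we prove the main theorems of \cite{CIMP} by a shorter route. The exponent is that of \cite{GILP} and \cite{C20}; our contribution is the proof, which has two steps. First, we do not put a measure on the set of distances or of congruence classes. We enlarge $E^{k+1}$ by all isometries, which creates no new distances, and ask only that the enlarged set have positive Lebesgue measure. This removes the $\epsilon$-thickening, the limiting arguments and the structure theory of rigid graphs. Second, the natural measure attached to the enlarged set has an explicit Fourier transform, and the Cauchy--Schwarz inequality bounds its square pointwise by an integrable function. This replaces the Littlewood--Paley analysis. Neither step uses the Wolff--Erdo\u gan theorem or any result on the distance problem.

\section{Definitions and statements of results}

We follow the terminology of \cite{CIMP}. Throughout, $d\ge2$, $k\ge1$, and $G$ is a graph on $\{1,\dots,k+1\}$ with $m\ge1$ edges. Graphs on this vertex set are identified with their edge sets, and $K_{k+1}$ is the complete graph. We write $\dim$ for Hausdorff dimension, $\mathcal H^s$ and $\mathcal L^n$ for Hausdorff and Lebesgue measure, and $dg$ for the Haar probability measure on the orthogonal group $O(d)$. The Fourier transform is $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. Constants implied by $\lesssim$ do not depend on the frequency variables.

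\begin{definition}
For a tuple $\bm x=(x^1,\dots,x^{k+1})\in\R^{d(k+1)}$, put
$$f_G(\bm x)=\big(|x^i-x^j|\big)_{ij\in G},\qquad F_G(\bm x)=\big(|x^i-x^j|^2\big)_{ij\in G}.$$
The set of \emph{$G$-distances} of $E\subset\R^d$ is $\Delta(G,E^{k+1})=f_G(E^{k+1})\subset\R^m$.
\end{definition}

\begin{definition}
An edge set $H$ is \emph{independent at $\bm x$} if the rows of $DF_H(\bm x)$ are linearly independent, and \emph{independent} if this holds for some $\bm x$. It is \emph{maximally independent in $G$} if it is maximal under inclusion among the independent subsets of $G$. A tuple $\bm x$ is \emph{generic} if every independent $H\subset K_{k+1}$ is independent at $\bm x$.
\end{definition}

\begin{definition}
The graph $G$ is \emph{infinitesimally rigid in $\R^d$} if $\ker DF_G(\bm x)=\ker DF_{K_{k+1}}(\bm x)$ for every generic $\bm x$. It is \emph{minimally infinitesimally rigid} if, in addition, no proper subset of its edges has this property.
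\end{definition}

\subsection{Statements of results}

\begin{theorem}\label{main1}
Suppose that $E\subset\R^d$ is compact and $\dim E>d-\frac{d-1}{k+1}$. If $G$ is minimally infinitesimally rigid in $\R^d$, then
$$\mathcal L^m\big(\Delta(G,E^{k+1})\big)>0 .$$
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $E\subset\R^d$ is compact and $\dim E>d-\frac{d-1}{k+1}$. If $G$ is any graph and $H$ is maximally independent in $G$, then
$$\dim\Delta(G,E^{k+1})=|H|\qquad\text{and}\qquad\mathcal H^{|H|}\big(\Delta(G,E^{k+1})\big)>0 .$$
\end{theorem}

\begin{remark}
Since $d-\frac{d-1}{k+1}\le d-\frac1{k+1}$, these statements contain the two main theorems of \cite[Section 2.1]{CIMP}. The proofs do not distinguish between $k\le d$ and $k>d$, or between connected and disconnected graphs.
\end{remark}

\section{Graph distances and congruent tuples}

\subsection{Introduction}

Consider the set of all tuples congruent to a tuple of points of $E$,
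$$M_E=\big\{(gx^1+z,\dots,gx^{k+1}+z):\ \bm x\in E^{k+1},\ g\in O(d),\ z\in\R^d\big\}.$$
The dimension of $E$ enters only through the following statement, in which no graph appears.

\begin{theorem}\label{orbit}
If $E\subset\R^d$ is compact and $\dim E>d-\frac{d-1}{k+1}$, then $\mathcal L^{d(k+1)}(M_E)>0$.
\end{theorem}

We first deduce the main theorems from it, and then prove it in Section \ref{secmeasure}. The three standard lemmas used along the way are proved in Section \ref{seclemmas}.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
We show that for every nonempty independent edge set $H$,
\begin{equation}\label{indeppositive}
\mathcal L^{|H|}\big(\Delta(H,E^{k+1})\big)>0 .
\end{equation}
This suffices, because a minimally infinitesimally rigid graph is independent (Lemma \ref{rank}).

Suppose that $\Delta(H,E^{k+1})$ is null. Squaring each coordinate is a locally Lipschitz map, so $N=F_H(E^{k+1})$ is null as well. By Lemma \ref{nullsets}, so is $F_H^{-1}(N)$. But isometries preserve distances, so $M_E\subset F_H^{-1}(N)$. This contradicts Theorem \ref{orbit}.
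\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Forgetting the coordinates outside $H$ is a Lipschitz map from $\Delta(G,E^{k+1})$ onto $\Delta(H,E^{k+1})$. Hence \eqref{indeppositive} gives $\mathcal H^{|H|}(\Delta(G,E^{k+1}))>0$.

The upper bound on the dimension holds for every $E$. We use Sard's theorem in the following form (\cite[3.4.3]{Fed}): if a $C^\infty$ map $\R^n\to\R^m$ has rank at most $h$ everywhere, then its image has Hausdorff dimension at most $h$. Together with Lemma \ref{rank}, it gives $\dim F_G(E^{k+1})\le|H|$. Taking square roots of the coordinates is Lipschitz on each of the sets $(\{0\}\cup[1/l,\infty))^m$, $l=1,2,\dots$, and these cover $[0,\infty)^m$. Therefore $\dim\Delta(G,E^{k+1})\le|H|$.
\end{proof}

\subsection{The measure \texorpdfstring{$\lambda$}{lambda} on rotated differences}\label{secmeasure}

We need three textbook facts (\cite[Theorems 2.8, 3.10 and 3.3]{Mat15}). Let $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$. First, if $E$ is compact and $0<s<\dim E$, then $E$ supports a probability measure with $I_s(\mu)<\infty$. Second, for $0<s<d$ and every finite compactly supported measure $\mu$ on $\R^d$,
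\begin{equation}\label{energy}
I_s(\mu)=c_{d,s}\int|\widehat\mu(\xi)|^2|\xi|^{s-d}\,d\xi ,\qquad c_{d,s}>0 .
\end{equation}
Third, a finite compactly supported measure whose Fourier transform is in $L^2$ is absolutely continuous.

\begin{proof}[Proof of Theorem \ref{orbit}]
Put $s=d-\frac{d-1}{k+1}$, so that $1<s<\dim E$ and $1-s=k(s-d)$. By Lemma \ref{sphere}, there is a nonzero finite measure $\mu$ on $E$ with $I_s(\mu)<\infty$ and
\begin{equation}\label{decay}
\int_{O(d)}|\widehat\mu(g\xi)|^2\,dg\le C|\xi|^{1-s}=C|\xi|^{k(s-d)},\qquad\xi\ne0 .
\end{equation}
By \eqref{energy}, the function $w(\xi)=|\widehat\mu(\xi)|^2|\xi|^{s-d}$ is integrable on $\R^d$.

Let $S\subset\R^{dk}$ and $\lambda$ be the images of $E^{k+1}\times O(d)$ and of $\mu^{k+1}\times dg$ under the map
$$(\bm x,g)\mapsto\big(g^{-1}(x^1-x^{k+1}),\dots,g^{-1}(x^k-x^{k+1})\big).$$
Then $\lambda$ is a nonzero finite measure on the compact set $S$. By Fubini's theorem,
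$$\widehat\lambda(\xi^1,\dots,\xi^k)=\int_{O(d)}\prod_{i=1}^{k+1}\widehat\mu(g\xi^i)\,dg,\qquad\text{where }\ \xi^{k+1}=-(\xi^1+\dots+\xi^k).$$

Ignoring a null set, assume that $\xi^1,\dots,\xi^{k+1}$ are all nonzero, and let $\xi^j$ be a longest one. Since $s<d$, we have $|\xi^j|^{k(s-d)}\le\prod_{i\ne j}|\xi^i|^{s-d}$. The Cauchy--Schwarz inequality and \eqref{decay} now give
\begin{equation}\label{key}
\begin{aligned}
|\widehat\lambda(\xi^1,\dots,\xi^k)|^2
&\le\int_{O(d)}|\widehat\mu(g\xi^j)|^2\,dg\cdot\int_{O(d)}\prod_{i\ne j}|\widehat\mu(g\xi^i)|^2\,dg\\
&\le C\int_{O(d)}\prod_{i\ne j}w(g\xi^i)\,dg .
\end{aligned}
\end{equation}
Bound the last expression by its sum over $j=1,\dots,k+1$, and integrate. For fixed $j$ and $g$, the linear map $(\xi^1,\dots,\xi^k)\mapsto(g\xi^i)_{i\ne j}$ of $\R^{dk}$ has determinant $\pm1$. Hence
$$\int_{\R^{dk}}|\widehat\lambda|^2\le(k+1)\,C\left(\int_{\R^d}w\right)^k<\infty .$$

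Thus $\lambda$ is absolutely continuous, and $\mathcal L^{dk}(S)>0$. The set $M_E$ is the image of $S\times\R^d$ under the invertible linear map $(y^1,\dots,y^k,z)\mapsto(y^1+z,\dots,y^k+z,z)$, so it has positive measure too.
\end{proof}

\begin{remark}
When $\mu$ has a smooth density, expanding the square shows that $\|\lambda\|_2^2$ equals \eqref{groupintegral}; for $k=1$ it is a multiple of Mattila's integral. So we estimate the same quantity as \cite{GILP}, where the spherical decay is also spent on the highest frequency. Writing this quantity as $\|\widehat\lambda\|_2^2$ is what makes the pointwise bound \eqref{key} available.
\end{remark}

\begin{remark}
In \cite{CIMP} the critical tuples must be null for $\mu^{k+1}$, and the dimension count that ensures this requires $\dim E>d-\frac1{k+1}$. Here they are discarded only after averaging over isometries, so it is enough that they be Lebesgue null.
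\end{remark}

\section{Geometric and analytic lemmas}\label{seclemmas}

\subsection{Independent edge sets}

\begin{lemma}\label{nullsets}
Let $H$ be a nonempty independent edge set. Then $H$ is independent at almost every tuple, and $F_H^{-1}(N)$ is Lebesgue null whenever $N\subset\R^{|H|}$ is Lebesgue null.
\end{lemma}

\begin{proof}
Write $n=d(k+1)$ and $h=|H|$. Some $h\times h$ minor of $DF_H$ is a nonzero polynomial. Its zero set $Z$ is null, which proves the first claim. Append to $F_H$ the $n-h$ coordinate functions whose columns are not used in this minor. By the inverse function theorem, the resulting map $\Phi:\R^n\to\R^n$ is a local diffeomorphism off $Z$, so $\R^n\setminus Z$ is covered by countably many open sets on which $\Phi$ is a diffeomorphism. Each of them meets $F_H^{-1}(N)=\Phi^{-1}(N\times\R^{n-h})$ in a null set.
\end{proof}

\begin{lemma}\label{rank}
Let $H$ be maximally independent in $G$. Then $\operatorname{rank}DF_G\le|H|$ everywhere. If $G$ is minimally infinitesimally rigid, then $H=G$.
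\end{lemma}

\begin{proof}
Suppose that $H$ is independent at $\bm x$. For $e\in G\setminus H$, the set $H\cup\{e\}$ is independent at no tuple, so the row of $e$ in $DF_G(\bm x)$ is a linear combination of the rows of $H$. Thus $DF_G(\bm x)$ and $DF_H(\bm x)$ have the same rank and the same kernel.

This applies to almost every $\bm x$, so by continuity the minors of $DF_G$ of order $|H|+1$ vanish identically. It also applies to every generic $\bm x$, so $H$ is infinitesimally rigid whenever $G$ is. Minimality then forces $H=G$.
\end{proof}

\subsection{Spherical averages}

The decay rate in the next lemma is classical (Sj\"olin \cite{Sj93}; see also \cite{W03} and \cite[Section 5]{GILP}). We include the usual proof by the uncertainty principle, with the cutoff absorbed into the measure.

\begin{lemma}\label{sphere}
Let $E\subset\R^d$ be compact and $1\le s<\dim E$. Then $E$ supports a nonzero finite measure $\mu$ such that $I_s(\mu)<\infty$ and
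$$\int_{O(d)}|\widehat\mu(g\xi)|^2\,dg\lesssim|\xi|^{1-s},\qquad\xi\ne0 .$$
\end{lemma}

\begin{proof}
Take a probability measure $\mu_0$ on $E$ with $I_s(\mu_0)<\infty$. Let $B$ be a ball about the origin, of radius at most $1$, so small that $|x\cdot\eta|<\frac14$ for all $x\in E$ and $\eta\in B$. The function
$$\phi(x)=\int_Be^{2\pi ix\cdot\eta}\,d\eta=\int_B\cos(2\pi x\cdot\eta)\,d\eta$$
is bounded, and it is positive on $E$. Hence $\mu=\phi\mu_0$ is a nonzero finite measure on $E$ with $I_s(\mu)<\infty$. Moreover $\widehat\mu(\xi)=\int_B\widehat{\mu_0}(\xi-\eta)\,d\eta$, so
$$|\widehat\mu(\xi)|^2\lesssim\int_{|\eta-\xi|\le1}|\widehat{\mu_0}(\eta)|^2\,d\eta .$$

Let $r=|\xi|$. For $r<1$ the lemma holds because $\widehat\mu$ is bounded, so let $r\ge1$. The point $g\xi$ is uniformly distributed on the sphere of radius $r$. The probability that it lies within distance $1$ of a given $\eta$ is therefore $\lesssim r^{1-d}$, and it is zero if $|\eta|>2r$. By Fubini's theorem and \eqref{energy},
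\[
\int_{O(d)}|\widehat\mu(g\xi)|^2\,dg\lesssim r^{1-d}\int_{|\eta|\le2r}|\widehat{\mu_0}(\eta)|^2\,d\eta\lesssim r^{1-d}\,r^{d-s}I_s(\mu_0)\lesssim r^{1-s}.\qedhere
\]
\end{proof}

\end{document}
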